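# A short proof of controllability of the 3D Euler equations by a finite-dimensional force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nersisyan proved that the Euler equations on $\mathbb T^3$, driven by a force with values in a finite-dimensional saturating space, are approximately controllable, and exactly controllable in finite-dimensional projections of the velocity and the pressure. We give a short proof. An explicit identity produces the control together with an approximate trajectory, and the Euler equations are solved only once, at the end. The construction also shows that controlled trajectories are dense in $L^q(0,T;H^k_\sigma)$ for $q<2$. This fails for $q=2$.

## 1. Introduction

Let $V^s$ be the space of divergence-free, mean-zero fields in $H^s(\mathbb T^3;\mathbb R^3)$, with norm $\|\cdot\|_s$. Let $\Pi$ be the Leray projection, and put
$$B(u,v)=\Pi(u\cdot\nabla v),\qquad B(u)=B(u,u),\qquad D(u)=\dot u+B(u).$$
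Fix an integer $k\ge3$, a time $T>0$, a datum $u_0\in V^k$ and a force $h\in C([0,T];V^k)$. The controlled Euler system is
$$D(u)=h+\eta,\qquad u(0)=u_0. \tag{1}$$
The control $\eta$ takes values in a finite-dimensional space $E\subset V^{k+2}$. We call $\eta$ *admissible* if $\eta\in C^\infty([0,T];E)$ and (1) has a solution $u\in C([0,T];V^k)$. This solution is unique. Its pressure, normalised to have mean zero, is
$$p(u)=-\Delta^{-1}\sum_{i,j}\partial_i\partial_j(u_iu_j).$$

Let $\mathcal F(E)$ be the largest subspace of $V^{k+2}$ all of whose elements have the form
$$\eta-B(\zeta_1)-\dots-B(\zeta_m),\qquad \eta,\zeta_1,\dots,\zeta_m\in E. \tag{2}$$
Allowing positive coefficients in front of the $B(\zeta_j)$ changes nothing, since $B$ is quadratic. The space $\mathcal F(E)$ is finite-dimensional and contains $E$. Put $E_0=E$ and $E_{N+1}=\mathcal F(E_N)$. The space $E$ is *saturating* if $\bigcup_NE_N$ is dense in $V^k$.

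**Theorem 1 (velocity).** *Let $E$ be saturating and let $\varepsilon>0$.*

*(a) Let $K$ be a compact metric space and let $\varphi:K\to V^k$ be continuous. There are admissible controls $\eta_\theta$, $\theta\in K$, jointly continuous in $(t,\theta)$, whose solutions satisfy*
$$\sup_{\theta\in K}\|u_\theta(T)-\varphi(\theta)\|_k<\varepsilon .$$
*The map $\theta\mapsto u_\theta(T)$ is weakly continuous into $V^k$.*

*(b) Let $\hat u\in V^k$, and let $P_F$ be a bounded projection of $V^k$ onto a finite-dimensional subspace $F$. There is an admissible control for which*
$$P_Fu(T)=P_F\hat u,\qquad \|u(T)-\hat u\|_k<\varepsilon .$$

Let $L^2_0$ be the space of scalar $L^2$ functions with mean zero.

**Theorem 2 (velocity and pressure).** *Let $E$ and $P_F$ be as in Theorem 1. Let $P_G$ be a bounded projection of $L^2_0$ onto a finite-dimensional subspace $G$. For all $\hat u\in F$ and $\hat p\in G$ there is an admissible control for which*
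$$P_Fu(T)=\hat u,\qquad P_G\,p(u(T))=\hat p .$$

These are the main results of Nersisyan [13], namely Theorems 3.7, 3.2 and 4.2 of the arXiv version. That paper assumes $k\ge4$, and $h$ smooth in time with values in $V^{k+2}$. The conventions for $P_G$ are discussed at the end of Section 5. The separate result of [13] on the failure of exact controllability is not treated here.

### Previous proofs

Two routes to results of this kind are known for the Euler equations.

The first is due to Agrachev and Sarychev [1, 2] and Shirikyan [15, 16]. It is followed in [13] and, more recently, in [8, 10, 14]. One introduces an enlarged system $\dot u+B(u+\zeta)=h+\eta$ with two controls. An extension principle and a convexification principle then compare its solutions with those of (1). In [13] this requires a perturbation theory for the enlarged system, a reduction to piecewise constant controls, a compactness argument for the relaxation limit, and a reduction to smoother initial data.

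The second route, the simplest known to me, is the scaling and saturation method of Glatt-Holtz, Herzog and Mattingly [6]. Nersesyan [11] gives a concise version for parabolic equations. One identifies limits of the flow under large controls on short time intervals, and composes these limits inductively. A further argument arranges arrival at exactly time $T$. Exactness in projections needs a version of the whole scheme with parameters, called uniform saturation in [6].

For the Navier–Stokes system there is also a proof by linearisation, under its own saturation condition [12].

### What is new

Both routes run the induction over the spaces $E_N$ on *solutions*, so each step needs a limit theorem for the solution map. We run it on *paths* that solve the equation up to a small residual. The inductive step becomes a single identity (Lemma 5).

The step changes the path by an arbitrarily small amount in $L^1(0,T;V^{k+1})$. This is the only norm of the path that enters the stability estimate (Lemma 4). The permitted residual can therefore be fixed in advance, and stability is used once.

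The proof needs no enlarged system, no limits or compositions of flows, and no continuity of the solution map in the $H^k$ norm. The controls are smooth, defined on exactly $[0,T]$, and continuous in the target by construction. For the pressure, a few small eddies with disjoint supports replace the Fourier combinatorics of [13].

The construction also gives the following statement, which appears to be new. The tracking results in [8, 10, 14] use the weaker relaxation norm $\sup_t\|\int_0^t(u-b)\,ds\|$.

**Theorem 3 (tracking).** *Let $1\le q<2$ and $b\in L^q(0,T;V^k)$. In Theorem 1 one may require in addition that the solutions satisfy $\|u-b\|_{L^q(0,T;V^k)}<\varepsilon$. For $q=2$ this is false for every finite-dimensional $E$.*

**Sources of the ideas.** Oscillating in the directions $\zeta_j$, absorbing the time derivative of the oscillation into the control, and finishing with Brouwer's theorem all come from [1, 2, 15, 16]. Our pulses have the scaling used in [6]. Periodic concentrated pulses with a temporal corrector are borrowed from the convex integration scheme of Cheskidov and Luo [5]; see also [3]. Lemma 4 is a known a posteriori estimate [4, 9], and we include its proof.

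## 2. Stability

We use three classical facts from the local theory of the Euler equations; see [7], [17, Ch. 17] and [18]. Constants $C$ depend only on the Sobolev index.

* **Product estimate.** For $s\ge2$,
$$\|B(u,v)\|_s\le C\|u\|_s\|v\|_{s+1}. \tag{3}$$

* **Transport estimate.** If $u,y,r\in C([0,t];V^k)$ and $\dot y+B(u,y)=r$, then
$$\|y(t)\|_k\le\|y(0)\|_k+\int_0^t\big(C\|u\|_k\|y\|_k+\|r\|_k\big)\,ds. \tag{4}$$
This is the usual energy estimate. It follows from $\|[\partial^\alpha,u\cdot\nabla]y\|_0\le C\|u\|_k\|y\|_k$ for $|\alpha|\le k$, with Friedrichs mollification at top order.

* **Local existence.** For $f\in C([0,T];V^k)$, the problem $D(u)=f$, $u(0)=u_0$ has a unique maximal solution that is continuous in $V^k$. It exists on all of $[0,T]$ unless $\|u(t)\|_k$ becomes unbounded.

**Lemma 4.** *For all $M,\varepsilon>0$ there is $\delta=\delta(M,\varepsilon,k,T)>0$ with the following property. Suppose that $v\in C^1([0,T];V^{k+1})$ and $f\in C([0,T];V^k)$ satisfy*
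$$\int_0^T\|v\|_{k+1}\,dt\le M,\qquad \|v(0)-u_0\|_k\le\delta,\qquad \int_0^T\|D(v)-f\|_k\,dt\le\delta .$$
*Then the solution of $D(u)=f$, $u(0)=u_0$ exists on $[0,T]$, and $\|u(t)-v(t)\|_k<\varepsilon$ for all $t$.*

*Proof.* On the interval of existence, $y=u-v$ satisfies
$$\dot y+B(u,y)=f-D(v)-B(y,v).$$
By (3), (4) and $\|u\|_k\le\|y\|_k+\|v\|_{k+1}$,
$$\|y(t)\|_k\le2\delta+C\int_0^t\big(\|y\|_k+\|v\|_{k+1}\big)\|y\|_k\,ds .$$
Choose $\delta$ so that $2\delta e^{C(\varepsilon T+M)}<\varepsilon$. On any interval $[0,t]$ where $\|y\|_k\le\varepsilon$, Gronwall's inequality gives $\|y\|_k<\varepsilon$. So $\|y\|_k$ never reaches $\varepsilon$. In particular $u$ stays bounded and exists on $[0,T]$. ∎

## 3. The inductive step

Fix a compact metric space $K$. A *path in $Z$* is a map $[0,T]\times K\to Z$ that is smooth in $t$ and, together with all its $t$-derivatives, jointly continuous in $(t,\theta)$. Write
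$$[v]_s=\sup_{\theta\in K}\int_0^T\|v(t,\theta)\|_s\,dt .$$

The next lemma trades a force in $\mathcal F(E)$ for a force in $E$, while almost preserving the residual.

**Lemma 5.** *Let $E\subset V^{k+2}$ be any finite-dimensional space. Let $v$ be a path in $V^{k+1}$ and $f$ a path in $\mathcal F(E)$. There are paths $v_n$ in $V^{k+1}$ and $\eta_n$ in $E$ such that $v_n=v$ at $t=0$ and $t=T$, and*
$$[v_n-v]_{k+1}\to0,\qquad \big[(D(v_n)-\eta_n)-(D(v)-f)\big]_k\to0 .$$

*Proof.* Expand $f=\sum_if_ie_i$ in a basis of $\mathcal F(E)$. For a constant $R>\max_{i,t,\theta}|f_i|$, write
$$f=\sum_i\big((R+f_i)\,e_i+R\,(-e_i)\big).$$
Both $e_i$ and $-e_i$ have the form (2). Hence
$$f=\eta-\sum_{j=1}^ma_j^2\,B(\zeta_j), \tag{5}$$
where $\eta$ is a path in $E$ and the $\zeta_j\in E$ are fixed. Each $a_j$ equals $\sqrt R$ or some $\sqrt{R+f_i}$, so it is a path in $\mathbb R$. By (3), $B(\zeta_j)\in V^{k+1}$.

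Given an integer $n\ge1$, choose $g_1,\dots,g_m\in C_c^\infty(0,T)$, supported in disjoint intervals of length at most $T/n^2$, with $\int_0^Tg_j^2=T$. Extend them $T$-periodically. By the Cauchy–Schwarz inequality,
$$\int_0^T|g_j(nt)|\,dt=\int_0^T|g_j(t)|\,dt\le T/n .$$
The functions $\kappa_j(t)=\int_0^t(1-g_j^2)\,ds$ are $T$-periodic, and $|\kappa_j|\le T$. Define
$$w=\sum_ja_j\,g_j(nt)\,\zeta_j,\qquad z=\frac1n\sum_ja_j^2\,\kappa_j(nt)\,B(\zeta_j),$$
$$v_n=v+z+w,\qquad \eta_n=\eta+\dot w .$$
Then $\eta_n$ is a path in $E$. Both $w$ and $z$ vanish at $t=0$ and $t=T$, and
$$[w]_{k+1}=O(1/n),\qquad \sup_{t,\theta}\|z\|_{k+1}=O(1/n). \tag{6}$$
This proves the first limit.

Since the pulses have disjoint supports, $B(w)=\sum_ja_j^2g_j(nt)^2B(\zeta_j)$. Using $\kappa_j'+g_j^2=1$ and (5), we get
$$\dot z+B(w)=\eta-f+r,\qquad\text{where}\quad r=\frac2n\sum_ja_j\dot a_j\,\kappa_j(nt)\,B(\zeta_j).$$
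Expanding $B(v_n)$ now gives the identity
$$(D(v_n)-\eta_n)-(D(v)-f)=r+\big(B(v+z)-B(v)\big)+B(v+z,w)+B(w,v+z).$$
The fixed path $v$ is bounded in $V^{k+1}$. By (3), (6) and the formula for $r$, each of the four terms on the right is $O(1/n)$ in $[\,\cdot\,]_k$. ∎

## 4. Proof of Theorem 1

**(a)** Put $M=1$, and let $\delta$ be given by Lemma 4 for $M$ and $\varepsilon/2$.

*A first path.* Since $\varphi(K)$ is compact, there is a Fourier truncation $S$ such that
$$\|Su_0-u_0\|_k\le\delta,\qquad \sup_\theta\|S\varphi(\theta)-\varphi(\theta)\|_k<\varepsilon/2 .$$
Put
$$v(t,\theta)=(1-t/T)^\ell\,Su_0+(t/T)^\ell\,S\varphi(\theta), \tag{7}$$
with the integer $\ell\ge1$ so large that $[v]_{k+1}<M$.

Choose $\tilde h\in C^\infty([0,T];V^k)$ with $[h-\tilde h]_k<\delta/2$. Since $E$ is saturating, the $V^k$-orthogonal projections $\pi_N$ onto $E_N$ converge to the identity uniformly on compact sets. In particular they do so on the range of $D(v)-\tilde h$. So for large $N$, the path $f=\pi_N(D(v)-\tilde h)$ in $E_N$ satisfies
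$$[v]_{k+1}<M,\qquad [D(v)-f-h]_k<\delta. \tag{8}$$

*Descent to $E$.* The inequalities (8) are strict. Lemma 5, applied to $E_{N-1}$ with $n$ large, therefore replaces $(v,f)$ by a new pair satisfying (8), with $f$ now a path in $E_{N-1}$. The values of $v$ at $t=0$ and $t=T$ are unchanged. After $N$ such steps, $f$ is a path in $E$.

*Solving the equation.* Put $\eta_\theta=f(\cdot,\theta)$. By Lemma 4 this control is admissible, and $\|u_\theta(T)-S\varphi(\theta)\|_k<\varepsilon/2$. This gives the required estimate.

Finally, the $L^2$ energy estimate for the difference of two solutions reads
$$\|u_{\theta'}(T)-u_\theta(T)\|_0\le\exp\Big(\int_0^T\|\nabla u_\theta\|_{L^\infty}dt\Big)\int_0^T\|\eta_{\theta'}-\eta_\theta\|_0\,dt .$$
So $\theta\mapsto u_\theta(T)$ is continuous into $L^2$. It is bounded in $V^k$, hence weakly continuous into $V^k$.

**(b)** Apply (a) with $K=\{\theta\in F:\|\theta\|_k\le\varepsilon/2\}$, with $\varphi(\theta)=\hat u+\theta$, and with accuracy $\varepsilon/(2+2\|P_F\|)$. The map
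$$\theta\mapsto P_F\big(\hat u+\theta-u_\theta(T)\big)$$
sends $K$ into $K$. It is continuous because $P_F$ is bounded and has finite rank. By Brouwer's theorem it has a fixed point $\theta$. At that point $P_Fu_\theta(T)=P_F\hat u$ and $\|u_\theta(T)-\hat u\|_k<\varepsilon$. ∎

## 5. Proof of Theorem 2

The pressure is a function of the velocity, so we only need to choose suitable targets in Theorem 1(a). We use the fact that a small isotropic eddy acts on the pressure like a negative point mass.

Write $P_Gp=\int p\,\gamma\,dx$, where $\gamma\in L^2(\mathbb T^3;G)$ has mean zero. Put $\Gamma_{ij}=-\partial_i\partial_j\Delta^{-1}\gamma\in L^2(\mathbb T^3;G)$. Then
$$Q(u):=P_G\,p(u)=\sum_{i,j}\int u_iu_j\,\Gamma_{ij}\,dx,\qquad \sum_i\Gamma_{ii}=-\gamma .$$
In particular, $Q$ is Lipschitz on bounded subsets of $L^\infty$.

*Step 1: the centres.* Let $\Omega$ be the set of common Lebesgue points of $\gamma$ and the $\Gamma_{ij}$. It has full measure. The convex cone generated by $\{-\gamma(x):x\in\Omega\}$ is all of $G$. Otherwise some nonzero linear form $\lambda$ on $G$ would satisfy $\lambda\circ\gamma\ge0$ almost everywhere. Since $\gamma$ has mean zero, this forces $\lambda\circ\gamma=0$. Then $\lambda\circ P_G=0$, which is impossible.

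Represent the vectors of a basis of $G$, and their negatives, as elements of this cone. Splitting coordinates into positive and negative parts, we obtain distinct points $x_1,\dots,x_m\in\Omega$ and continuous functions $\alpha_l:G\to[0,\infty)$ such that
$$\xi=-\sum_l\alpha_l(\xi)^2\,\gamma(x_l)\qquad\text{for all }\xi\in G. \tag{9}$$

*Step 2: the eddies.* There is a divergence-free $U\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ with $\int U\otimes U=I$. Indeed, let $\chi\ne0$ be a radial bump function and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. The integral of $(\mathbf e_i\times\nabla\chi)^{\otimes2}$ is $c_0(I-\mathbf e_i\otimes\mathbf e_i)$, with $c_0>0$ independent of $i$. Add disjointly supported translates of these three fields and normalise.

Let $d=\dim F$, and let $U^0,\dots,U^d$ be translates of $U$ with disjoint supports. For small $\rho>0$ define $W_1,\dots,W_m\in V^k$, in local coordinates near $x_l$, by
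$$W_l(x)=\rho^{-3/2}\sum_{\nu=0}^dc_\nu\,U^\nu\Big(\frac{x-x_l}{\rho}\Big).$$
The unit vector $c\in\mathbb R^{d+1}$ depends on $l$ and $\rho$. We choose it to solve the $d$ linear equations $P_FW_l=0$.

Then $\int W_l\otimes W_l=I$ and $\|W_l\|_{L^\infty}=O(\rho^{-3/2})$. The support of $W_l$ lies within distance $O(\rho)$ of $x_l$. Since $x_l$ is a Lebesgue point, $Q(W_l)\to-\gamma(x_l)$ as $\rho\to0$.

For small $\rho$ the $W_l$ have disjoint supports. The cross term in $Q$ between a bounded field $u$ and $W_l$ is at most a constant times $\|u\|_{L^\infty}\|\Gamma\|_{L^2(\operatorname{supp}W_l)}$, which tends to zero. So (9) gives
$$Q\Big(u+\sum_l\alpha_l(\xi)W_l\Big)\to Q(u)+\xi\qquad(\rho\to0), \tag{10}$$
uniformly for $(u,\xi)$ in bounded subsets of $L^\infty\times G$.

*Step 3: conclusion.* Let $K$ be the closed unit ball of $F\times G$ in some norm $|\cdot|$. For $\theta=(\theta_1,\theta_2)\in K$ put
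$$\varphi(\theta)=\hat u+\theta_1+\sum_l\alpha_l\big(\hat p+\theta_2-Q(\hat u+\theta_1)\big)W_l .$$
Put also $\Phi(u)=(P_Fu-\hat u,\;Q(u)-\hat p)$. By (10) and $P_FW_l=0$, we can fix $\rho$ so that $|\Phi(\varphi(\theta))-\theta|\le1/2$ on $K$.

Theorem 1(a), with $\varepsilon$ small enough, gives $|\Phi(u_\theta(T))-\theta|\le1$ on $K$. Thus $\theta\mapsto\theta-\Phi(u_\theta(T))$ sends $K$ into $K$. This map is continuous, because $P_F$ has finite rank and $V^k$ embeds compactly in $L^\infty$. At a Brouwer fixed point, $\Phi(u_\theta(T))=0$. ∎

**Remarks on the formulation.**

1. In [13], $G$ is a subspace of $H^k$ and the projection onto it is not specified. Theorem 2 covers the $L^2$-orthogonal projection and every other $L^2$-bounded one. The statement would be false for $H^k$-orthogonal projections when $k\ge4$. To see this, let $F$ and $G$ be spanned by the $H^k$ Riesz representatives of $u\mapsto\partial_iu_j(0)$ and $p\mapsto\Delta p(0)$, respectively. Since $\Delta p(u)=-\sum\partial_iu_j\,\partial_ju_i$, the condition $P_Fu=0$ then forces $P_Gp(u)=0$.

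2. Suppose that $G\not\subset L^2_0$ and that $P_G$ is $L^2$-orthogonal. The normalisation of the pressure permits only targets $\hat p=P_Gp_*$ with $p_*\in L^2_0$. All of these are attained: apply Theorem 2 to the orthogonal projection of $p_*$ onto the space of mean-zero parts of elements of $G$.

3. A gradient part in $h$ adds a known function to the pressure, so it only shifts $\hat p$.

## 6. Proof of Theorem 3

By density we may assume that $b\in C_c^\infty((0,T);V^{k+1})$. Repeat Section 4 with $M=1+[b]_{k+1}$, adding $b$ to the path (7). For large $\ell$, this path is arbitrarily close to $b$ in $L^q(0,T;V^k)$, uniformly in $\theta$.

In Lemma 5, $v_n-v$ is bounded in $L^2(0,T;V^k)$ and tends to zero in $L^1(0,T;V^k)$, uniformly in $\theta$. By interpolation it tends to zero in $L^q(0,T;V^k)$. So each of the $N$ steps can be made to move the path arbitrarily little in this norm. By Lemma 4, the solution differs from the final path by at most $T^{1/q}\varepsilon/2$ in the same norm. Since $\varepsilon$ is arbitrary, the first assertion follows.

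For $q=2$, take a nonzero $\psi\in V^k$ that is $L^2$-orthogonal to $E$. With $(\cdot,\cdot)$ the $L^2$ product, every solution of (1) satisfies
$$(u(t),\psi)=(u_0,\psi)+\int_0^t\big((u\cdot\nabla\psi,u)+(h,\psi)\big)\,ds .$$
If a sequence of solutions converges to $b$ in $L^2(0,T;L^2)$, the right-hand sides converge uniformly in $t$. So $(b(t),\psi)$ agrees almost everywhere with a continuous function. This excludes $b=\mathbf 1_{[0,T/2]}\,\psi$. ∎

**Remark.** The introduction of [14] gives a three-dimensional quadratic system for which $L^2$ tracking fails, and remarks that the argument extends to every exponent $q\ge1$. The extension does not hold for $q<2$. In that system $x_1$ and $x_3$ are freely controlled, $\dot x_2=x_1^2-x_3^2$, and the target path is $(\psi_1,0,0)$ with $\psi_1$ smooth. Taking $x_1=\psi_1$ and $x_3=\psi_1g_1(nt)$, with $g_1$ as in Lemma 5, gives $x_2=O(1/n)$ and $x_3\to0$ in $L^q$.
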